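\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Shalev's conjecture for power words]{A short proof of Shalev's conjecture
for the words $x^M$ in type $A_n$ and ${}^2A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galt, Kulshrestha, Singh and Vdovin proved that the proportion of $M$-th powers in
$\PSL_n^\varepsilon(q)$ is at least $\frac{\ln(n)}{2nM^2}$ once the group is large enough in
terms of $M$. We derive this from one recursive inequality, proved by linear algebra. The same
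inequality gives the bound $cn^{\delta-1}$, where $c,\delta>0$ depend only on~$M$.
\end{abstract}

\maketitle

\section{Introduction}
For a group word $\omega$ and a group $G$, let $\omega(G)$ be the set of values taken by
$\omega$ on $G$. Larsen and Shalev~\cite{ls} showed that for $\omega\neq1$ there is $c>0$ with
$|\omega(G)|\geqslant cn^{-1}|G|$ for all large finite simple groups $G$ of Lie type and rank
$n$, the types $A_n$ and ${}^2A_n$ being excluded. For these two types a weaker estimate is due
to Nikolov and Pyber~\cite{np}, and Shalev~\cite[Conjecture 5.6]{sh} conjectured that the
exclusion is unnecessary.

From now on $M$ is a positive integer and
$$\omega=x^M.$$
We take $\varepsilon=1$ for linear groups and $\varepsilon=-1$ for unitary groups. Galt,
Kulshrestha, Singh and Vdovin confirmed the conjectured bound for this word, with a constant
that necessarily depends on $M$, and gained a logarithmic factor.

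\begin{theorem}[{\cite[Theorems 1.4 and 4.5]{gksv}}]\label{th1}
There is $N$, depending only on $M$, such that every $G=\PSL_n^\varepsilon(q)$ with
$|G|\geqslant N$ satisfies
$$|\omega(G)|\geqslant\frac{\ln(n)}{2nM^2}|G|
\qquad\text{and}\qquad
|\omega(G)|\geqslant\frac{1}{2nM}|G|.$$
\end{theorem}

The purpose of this note is to give a short, self-contained proof of Theorem~\ref{th1}. The
only earlier proof known to us is that of~\cite{gksv}. Subsequent work gives asymptotics for
fixed $n$ and $q\to\infty$~\cite{kks} and generating functions~\cite{ks,ps}; see also the
survey~\cite{survey}.

The proof in~\cite{gksv} counts regular semisimple $M$-th powers in the maximal tori with one
or two blocks. It uses the classification of maximal tori, their normalizers and Weyl groups,
and a separate estimate for each way in which two eigenvalues can coincide. We split off one
Singer block of dimension greater than $n/2$, and let the other block be an \emph{arbitrary}
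$M$-th power, not necessarily regular or semisimple. This gives a recursive inequality
(Proposition~\ref{rec}), and Theorem~\ref{th1} follows by substituting the inequality into
itself. No torus with two blocks has to be examined.\footnote{Such tori need care over small
fields. For $M=3$, every cube in the torus of type $2+(n-2)$ in $\SL_n(2)$ has $1$ as a repeated
eigenvalue, so Lemma~4.3 in the arXiv version of~\cite{gksv} requires the exclusion of small
blocks. Our statement numbers and comparisons refer to that version.}

The authors of~\cite{gksv} expected that $\ln(n)$ could be replaced by any fixed power of
$\ln(n)$. Iterating the inequality proves more.

\begin{theorem}\label{th2}
Let $\delta=\log_4\left(1+\frac{3}{8M}\right)$. There is $c>0$, depending only on $M$, such
that $|\omega(G)|\geqslant cn^{\delta-1}|G|$ for every $G=\PSL_n^\varepsilon(q)$.
\end{theorem}

From~\cite{gksv} we keep the passage to $\SL_n^\varepsilon(q)$, the count of regular powers in
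a cyclic torus (Lemma~\ref{regular} is a variant of their Lemma~4.2), and the harmonic sum as
the source of the logarithm. Counting matrices by an irreducible block of dimension greater
than $n/2$ is a method of Neumann and Praeger~\cite{nepr} and Niemeyer and
Praeger~\cite{nipr}; see also~\cite{npp}. What we add is the recursion for $M$-th powers.

\section{Preliminaries}
For a finite group $G$ put $\rho(G)=|\omega(G)|/|G|$. If $Z\unlhd G$, then $\omega(G)$ lies in
the preimage of $\omega(G/Z)$, so $\rho(G/Z)\geqslant\rho(G)$. Hence it suffices to bound
$\rho(\SL_n^\varepsilon(q))$ from below.

Put $Q=\varepsilon q$ and $H_n=\GL_n^\varepsilon(q)$, with $H_0=1$. In the unitary case $H_n$
consists of the $(g_{ij})\in\GL_n(q^2)$ with inverse $(g_{ji}^q)$. A block-diagonal matrix
$\bd(a,b)$ with blocks of sizes $d$ and $k$ lies in $H_{d+k}$ if and only if $a\in H_d$ and
$b\in H_k$. For $n\geqslant1$ the determinant maps $H_n$ onto the cyclic group $H_1$ of order
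$|Q-1|$, with kernel $\SL_n^\varepsilon(q)$.

By an \emph{orbit} we mean an orbit of the permutation $\lambda\mapsto\lambda^Q$ of
$\overline{\F}_q^{\,*}$. The set of eigenvalues of any element of $H_n$ is a union of orbits.
We call an element \emph{regular} if it has $n$ distinct eigenvalues. The only structural fact
we need is the classical construction of Singer cycles, which we recall.

\begin{lemma}\label{singer}
For $d\geqslant1$ there is an isomorphism $\lambda\mapsto t_\lambda$ from the cyclic group
$\{\lambda\in\overline{\F}_q^{\,*}\mid\lambda^{Q^d}=\lambda\}$ onto a subgroup $T_d$ of $H_d$,
such that $t_\lambda$ has eigenvalues $\lambda,\lambda^Q,\ldots,\lambda^{Q^{d-1}}$. If
$t_\lambda$ is regular, then its centralizer in $H_d$ is $T_d$.
\end{lemma}

\begin{proof}
If $\varepsilon=1$, let $t_\lambda$ be multiplication by $\lambda$ on $\F_{q^d}$. If
$\varepsilon=-1$ and $d$ is odd, let it be multiplication by $\lambda$ on $\F_{q^{2d}}$, with
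the hermitian form $\Tr_{\F_{q^{2d}}/\F_{q^2}}(uv^{q^d})$. If $\varepsilon=-1$ and $d$ is even,
write the space as a sum $U\oplus U'$ of totally isotropic subspaces and identify $U$ with
$\F_{q^d}$. Let $t_\lambda$ be the unique isometry that multiplies $U$ by $\lambda$ and
preserves $U'$; its eigenvalues on $U'$ are the $Q$-th powers of those on $U$.

The eigenvalues of a multiplication are the Galois conjugates of the multiplier, which gives
the stated list. If $t_\lambda$ is regular, then $\lambda$ generates the field extension used.
So an isometry commuting with $t_\lambda$ (which in the last case must preserve $U$ and $U'$)
is again given by a multiplication, and lies in $T_d$.
\end{proof}

Since $\det t_\lambda=\lambda^{(Q^d-1)/(Q-1)}$ and $|T_d|=|Q^d-1|$, the map
$\det\colon T_d\to H_1$ is onto. Each of its fibres has size
\begin{equation}\label{fibre}
|T_d|/|H_1|=|1+Q+\ldots+Q^{d-1}|\geqslant q^{d-1}/2.
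\end{equation}
As $T_d$ is cyclic, the map $t\mapsto t^M$ is at most $M$-to-one on it.

\section{A recursive estimate for the power word}
We fix the constants
$$\theta=\frac{3}{4M},\qquad K=(24M)^{12}.$$

\begin{lemma}\label{regular}
Let $q^{2d}\geqslant K$, and let $C$ be a fibre of $\det\colon T_d\to H_1$. Then $t^M$ is
regular for at least three quarters of the elements $t\in C$.
\end{lemma}

\begin{proof}
For $d=1$ every element is regular. In general, if $t_\mu$ is not regular, then
$\mu^{Q^e}=\mu$ for a proper divisor $e$ of $d$. So $\omega(C)$ contains at most
$\sum_{1\leqslant e\leqslant d/2}(q^e+1)\leqslant3q^{d/2}$ non-regular elements. For $d=2$ it
contains at most two, because such an element has determinant $\mu^2$, and the determinant is
constant on $\omega(C)$. By~\eqref{fibre}, the proportion of $t\in C$ with $t^M$ not regular is
at most $6Mq^{1-d/2}$ if $d\geqslant3$, and at most $4M/q$ if $d=2$. In either case this is at
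most $6Mq^{-d/6}\leqslant1/4$.
\end{proof}

\begin{proposition}\label{rec}
Let $G$ be $\SL_n^\varepsilon(q)$ or $H_n$, where $q^n\geqslant K$. Then
$$\rho(G)\geqslant\frac{\theta}{n}\sum_{0\leqslant k<n/2}\rho(H_k).$$
\end{proposition}

\begin{proof}
Fix $0\leqslant k<n/2$ and put $d=n-k$, so that $d>k$ and $q^{2d}\geqslant K$. Define
$$Y_k=\{\bd(s,h)\in\omega(G)\mid s\in T_d\text{ is regular},\ h\in H_k\},$$
and let $X_k$ be the union of the $H_n$-classes that meet $Y_k$. Since $G\unlhd H_n$, we have
$X_k\subseteq\omega(G)$. The eigenvalues of $s$ form one orbit of length $d$, while those of
$h$ lie in orbits of length at most $k<d$. So an element of $X_k$ determines $d$, and the sets
$X_k$ are pairwise disjoint.

We first count $Y_k$. For each $h\in\omega(H_k)$ choose $z\in H_k$ with $z^M=h$. The elements
$t\in T_d$ with $\bd(t,z)\in G$ form either one fibre of $\det$ or the whole of $T_d$, and in
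both cases there are $|T_d||G|/|H_n|$ of them. By Lemma~\ref{regular}, at least three quarters
of them give $\bd(t,z)^M=\bd(t^M,h)\in Y_k$. Each such element arises at most $M$ times, so
\begin{equation}\label{Y}
|Y_k|\geqslant\theta\,\frac{|T_d||G|}{|H_n|}\,|\omega(H_k)|.
\end{equation}

Now fix $y=\bd(s,h)\in Y_k$, and suppose that $g\in H_n$ satisfies $y^g=\bd(s',h')\in Y_k$. No
eigenvalue of $s$ or $s'$ is an eigenvalue of $h$ or $h'$, as the orbit lengths differ. Hence
$g=\bd(a,b)$ with $a\in H_d$, $b\in H_k$ and $s^a=s'$. There are at most $d$ possibilities for
$s'=t_\mu$, because $\mu$ is an eigenvalue of $s$. By Lemma~\ref{singer}, each allows at most
$|T_d|$ choices of $a$. So there are at most $d|T_d||H_k|$ such elements $g$. In other words,
$Y_k$ occupies a proportion at most $d|T_d||H_k|/|H_n|$ of each $H_n$-class. By~\eqref{Y},
$$|X_k|\geqslant\frac{|H_n|}{d|T_d||H_k|}\,|Y_k|
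\geqslant\frac{\theta}{d}\,\rho(H_k)|G|
\geqslant\frac{\theta}{n}\,\rho(H_k)|G|.$$
It remains to sum over $k$.
\end{proof}

\section{Proofs of Theorem~\ref{th1} and Theorem~\ref{th2}}

\begin{proof}[\bf Proof of Theorem~\ref{th1}]
Let $r$ be the least positive integer with $q^r\geqslant K$. Then $r\leqslant K$, and $r=1$
when $q\geqslant K$. Thus $n\geqslant r^9$ for all pairs $(n,q)$ outside the finite set
$\{n<K^9,\ q<K\}$. Choose $N$ greater than the orders of the groups $\PSL_n^{\pm1}(q)$ coming
from this set. We may then assume $n\geqslant r^9$, and in particular $q^n\geqslant K$.

Keeping only the term $\rho(H_0)=1$ in Proposition~\ref{rec}, we get
$$\rho(\SL_n^\varepsilon(q))\geqslant\frac{\theta}{n}>\frac{1}{2nM}
\qquad\text{and}\qquad
\rho(H_k)\geqslant\frac{\theta}{k}\quad\text{for }k\geqslant r.$$
Substitute the latter bound back into Proposition~\ref{rec}. We have
$\sum_{r\leqslant k<n/2}1/k\geqslant\ln\frac{n}{2r}$, even when the sum is empty. Using
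$1\geqslant\theta\ln2$ and $r\leqslant n^{1/9}$, we obtain
\[
\rho(\SL_n^\varepsilon(q))
\geqslant\frac{\theta}{n}\left(1+\theta\ln\frac{n}{2r}\right)
\geqslant\frac{\theta^2}{n}\ln\frac{n}{r}
\geqslant\frac{8\theta^2}{9}\cdot\frac{\ln(n)}{n}
=\frac{\ln(n)}{2nM^2}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th2}]
For $x>0$ put $S(x)=\sum_{0\leqslant k<x}\rho(H_k)$. This function is non-decreasing and at
least $1$. If $m\geqslant K$ is an integer and $2m\leqslant k<4m$, then Proposition~\ref{rec}
gives $\rho(H_k)\geqslant\frac{\theta}{4m}S(m)$. Summing over these $2m$ values of $k$, we find
$$S(4m)\geqslant(1+\theta/2)S(m)=4^\delta S(m).$$
Hence $S(4^jK)\geqslant4^{j\delta}$ for all $j\geqslant0$, and so
$S(x)\geqslant\left(\frac{x}{4K}\right)^\delta$ for all $x>0$. For $q^n\geqslant K$,
Proposition~\ref{rec} now yields
$$\rho(\SL_n^\varepsilon(q))\geqslant\frac{\theta}{n}S(n/2)
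\geqslant\frac{\theta}{(8K)^\delta}\,n^{\delta-1}.$$
Since $\rho$ is always positive, decreasing the constant covers the finitely many groups with
$q^n<K$.
\end{proof}

\end{document}
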